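# Exact controllability of two waves with different speeds by one boundary input on almost every strictly convex domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two wave equations with different constant speeds are driven by the same Dirichlet boundary input. On an interval, exact controllability is destroyed by near coincidences between the two families of frequencies. It is shown that the typical behavior is the opposite in higher dimensions. For every $d\ge2$ and every pair of distinct speeds, the system is exactly controllable in its natural state space on almost every smooth strictly convex domain. Neither an arithmetic condition nor a separation of the speeds is needed. Controllability fails on a ball, so some domains must be excluded. Cascade systems of wave and heat equations are treated as a consequence.

## 1. Introduction

Many materials carry two families of waves, such as mechanical and electromagnetic waves, while only one actuator is available at the surface. The simplest model is

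$$
\partial_t^2y_j-c_j^2\Delta y_j=0\ \text{ in }\Omega\times(0,T),\qquad y_j=b_jv\ \text{ on }\partial\Omega\times(0,T),\qquad j=1,2, \tag{1.1}
$$

where $\Omega\subset\mathbb R^d$, $c_1>c_2>0$, $b_1b_2\neq0$, and $v$ is a single scalar input.

Simultaneous control problems go back at least to Lions [16]. In one dimension the answer depends on the arithmetic of $c_1/c_2$; see [4, 8], and [3] for the parabolic analogue. Morris and Özer [18] found this behavior in a piezoelectric beam with magnetic effects. They combined two modes, one from each family, with nearly equal frequencies and cancelling boundary traces. Diophantine approximation supplies such pairs for almost all parameters, and exact observability is then lost.

In several dimensions, different speeds have been treated with *interior* controls [9, 15, 17, 19]. There the two characteristic sets are disjoint, so the waves can be separated microlocally. This is not possible at the boundary, where a fast and a slow ray can leave the same trace. Boundary results such as [2] concern equal speeds. I know of no published result on exact controllability of (1.1) for $d\ge2$.

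It is proven here that, for any $c_1\ne c_2$ and $d\geq 2$, the system (1.1) is exactly controllable on almost every smooth strictly convex domain. The proof starts from the obstruction in [18] and counts the phases that must be matched to produce it. On an interval there are only two. In higher dimensions each reflection links a fast ray to a slow ray, so the rays form a tree. A Borel–Cantelli argument shows that a resonance at frequency $\omega$ can exploit only about $(\log\omega)^2$ random phases. On a typical domain the tree cannot close up on so few points.

Several tools are adapted from elsewhere. Boundary defect measures come from [12], two-microlocal measures from [10], the use of invariant measures on projective space from [11], and genericity arguments from [13, 20]. Lemma 4.4 is in the spirit of [14]. The idea that random phases open a spectral gap comes from the theory of random lifts of graphs [1, 5].

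Section 2 describes the model and the random domains. In Section 3 a failure of observability is converted into a resonant state of low complexity. Section 4 studies the rays of a typical domain. The main theorem is proven in Section 5. Three technical proofs are in the appendices.

| Symbol | Meaning | Symbol | Meaning |
|---|---|---|---|
| $m$ | $d-1$ | $\rho=(x,\xi')$ | point of $T^*\partial\Omega$ |
| $\kappa_j$ | $1/c_j$ | $s_j$ | $(\kappa_j^2-\lvert\xi'\rvert^2)^{1/2}$ |
| $\omega$, $h$ | frequency, $1/\omega$ | $\beta_j$ | billiard map of wave $j$ |
| $n$ | outward unit normal | $H$ | $\{\lvert\xi'\rvert<\kappa_1\}$ |

*Table 1. Notation.*

## 2. Two-speed model on a random domain

### Control system

The state space is $(L^2(\Omega)\times H^{-1}(\Omega))^2$, and $v\in L^2(\partial\Omega\times(0,T))$. The system is well posed [16, 23]. Any system $\partial_t^2y=C\Delta y$, $y|_{\partial\Omega}=bv$, where the $2\times2$ matrix $C$ has distinct positive eigenvalues and $\det(b,Cb)\ne0$, diagonalizes to (1.1).

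By duality, exact controllability in time $T$ is equivalent to

$$
\sum_{j=1}^2\big(\|\nabla\varphi_j(0)\|^2+\|\partial_t\varphi_j(0)\|^2\big)\le C\int_0^T\|\partial_n\varphi_1+\partial_n\varphi_2\|^2_{L^2(\partial\Omega)}\,dt \tag{2.1}
$$

for all finite energy solutions of $\partial_t^2\varphi_j=c_j^2\Delta\varphi_j$, $\varphi_j|_{\partial\Omega}=0$.

### Random domains

*Strictly convex* means bounded and $C^\infty$, with positive definite second fundamental form. Fix such a domain containing the origin, with radial function $R_0$ on the unit sphere $\mathbb S$.

Put $\ell_i=2^{-i}$ and $\varepsilon_i=\varepsilon_0\,i^{-i}$ for $i\geq1$. Let $\mathcal A_i$ be a maximal $\ell_i/2$-separated subset of $\mathbb S$. Fix $\chi_0\in C_c^\infty(\{|x|<2\})$ with $0\le\chi_0\le1$ and $\chi_0=1$ on the unit ball, and set $\chi_{i,a}(x)=\chi_0((x-a)/\ell_i)$. The random domain $\Omega$ has radial function

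$$
R(x)=R_0(x)+\sum_{i\ge1}\varepsilon_i\sum_{a\in\mathcal A_i}\sum_{|I|\le2}\zeta_{i,a,I}\,(x-a)^I\chi_{i,a}(x), \tag{2.2}
$$

where $I$ is a multi-index and the $\zeta_{i,a,I}$ are independent and uniform on $[-1,1]$.

Take $\varepsilon_0>0$ small. Then all these domains are uniformly strictly convex and bounded in $C^\infty$. They tend to the original domain in $C^\infty$ as $\varepsilon_0\to0$. The boundary is identified with $\mathbb S$ through $X(x)=R(x)x$. Distances between positions are measured on $\mathbb S$, while $|\xi'|$ refers to the metric of $\partial\Omega$.

### Rays

For $|\xi'|<\kappa_j$, let $\iota_j^\pm(\rho)$ be the oriented line through $X(x)$ with direction $\xi_j^\pm=\xi'\pm s_jn$. The billiard map of wave $j$ is $\beta_j=(\iota_j^+)^{-1}\iota_j^-$. The four maps $\beta_1^{\pm1},\beta_2^{\pm1}$ are called *letters*.

A *path* is a sequence $\rho_0,\dots,\rho_k$ obtained by applying letters, none of which is followed by its inverse. The position of $\rho$ is written $x(\rho)$. A *return* is a path of positive length whose two ends have the same position.

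The unit vector $e$ along the chord from $x(\rho)$ to $x(\beta_j^{\pm1}\rho)$ satisfies $\kappa_je=\pm\xi'-s_jn$. Hence the chords $e,e'$ of two different letters at $\rho$ satisfy, for a suitable sign,

$$
\kappa_je\pm\kappa_{j'}e'=-(s_j\pm s_{j'})\,n\ne0. \tag{2.3}
$$

Thus two chords at a point determine the normal there.

A fast chord with ends $X,X'$ has length $O(s_1)$, and $(X'-X)\cdot(n+n')=O(|X'-X|^3)$. Therefore

$$
|s_1\circ\beta_1^{\pm1}-s_1|\le Cs_1^2 . \tag{2.4}
$$

## 3. Observability and near resonances

Let $E_j(\omega,\eta)$ be the span of the Dirichlet eigenfunctions of $-\Delta$ whose eigenvalues satisfy $|c_j\sqrt\lambda-\omega|\le\eta$. The wave packet criterion of [22], also in [23, §6.9], takes the following form.

**Theorem 3.1.** *Inequality (2.1) holds for some $T$ if and only if there are $\eta,c>0$ such that*
$$\|\partial_nu_1+\partial_nu_2\|\ge c\,(\|\nabla u_1\|+\|\nabla u_2\|)\quad\text{for all }\omega>0,\ u_j\in E_j(\omega,\eta).$$

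For $\xi\in\kappa_j\mathbb S$ define
$$\mathcal F_jf(\xi)=(2\pi h)^{-m/2}\int_{\partial\Omega}e^{-i\xi\cdot X/h}f\,d\sigma .$$

**Lemma 3.2.** *Let $\eta$ be small, $u\in E_j(\omega,\eta)$ and $f=h\partial_nu$. The following hold with constants locally uniform in the domain.*

*(a) $\|f\|\asymp\|u\|\asymp h\|\nabla u\|$.*

*(b) If a symbol $b$ of order zero vanishes near $\{|\xi'|\le\kappa_j\}$, then $\|b(x,hD)f\|\le C_bh^{1/2}\|f\|$.*

*(c) $\|\mathcal F_jf\|_{L^2(\kappa_j\mathbb S)}\le C\eta\|f\|$.*

**Proof:** See Appendix A.

The construction in [18] carries over to the ball.

**Proposition 3.3.** *If $\Omega$ is a ball in $\mathbb R^d$, $d\geq2$, then (2.1) fails for all speeds and all $T$.*

**Proof:** Take radius one and spherical harmonics of degree $l\in4\mathbb N$, and let $l'=l+d/2-1$. For $l'^2=O(r)$, Debye's expansion [21] gives
$$J_{l'}(r)=(2/\pi r)^{1/2}\big[\cos(r-l'\pi/2-\pi/4+l'^2/2r)+o(1)\big].$$
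The conditions $\kappa_j\omega+t/\kappa_j\in(d+1)\pi/4+\pi\mathbb Z$, $j=1,2$, define a translate of a lattice in the $(\omega,t)$ plane. So they have solutions with $\omega\to\infty$ and $1\le t\le C$.

Choose $l$ with $l'^2/2\omega-t\to0$. Then $J_{l'}$ has zeros at $\kappa_j\omega+o(1)$ for both $j$. The corresponding eigenfunctions with the same spherical harmonic have proportional normal derivatives. The criterion of Theorem 3.1 therefore fails. $\square$

### Exact resonances

**Lemma 3.4.** *Almost surely, there is no nonzero pair of Dirichlet solutions of $(\Delta+\kappa_j^2\omega^2)u_j=0$ with $\partial_nu_1=\partial_nu_2$.*

**Proof:** The set of $\zeta$ for which such a pair exists with $\omega\le\omega_0$ is closed. Suppose it has positive measure. By Fubini's theorem it contains a point that is a limit of its other points along every coordinate axis. Let $\Omega$ be the corresponding domain. Let $\mathcal E$ be the span of its eigenfunctions with eigenvalue at most $\kappa_2^2\omega_0^2$.

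Take the axis of a bump $\chi_{i,a}$, and let $\psi$ be the resulting normal velocity of the boundary. There are domains $\Omega_t$, with $t\to0$, that carry pairs $u_{j,t}$ with a common trace of norm one. Extend these functions with uniform $C^\infty$ bounds. Along a subsequence they converge to a pair on $\Omega$, with eigenvalues $k_j^2$ and trace $f\neq0$. The eigenvalues of $u_{j,t}$ are $k_j^2+O(t)$.

Subtract from $u_{j,t}|_\Omega$ its projection on the eigenspace of $k_j^2$, and divide by $t$. By elliptic estimates a subsequence converges to functions $v_j$ with
$$(\Delta+k_j^2)v_j\in\mathcal E,\qquad v_j|_{\partial\Omega}=-\psi f.$$
The difference $u_{1,t}-u_{2,t}$ vanishes on $\partial\Omega_t$ together with its gradient and Laplacian, and hence its Hessian. So its normal derivative on $\partial\Omega$ is $O(t^2)$. It follows that $w=v_1-v_2$ satisfies
$$(\Delta+k_1^2)(\Delta+k_2^2)w\in\mathcal E,\qquad w|_{\partial\Omega}=0,\qquad\partial_nw\in\partial_n\mathcal E .$$

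This clamped problem is Fredholm, and only finitely many pairs $(k_1,k_2)$ can occur. Thus $\psi f=\Delta w|_{\partial\Omega}/(k_1^2-k_2^2)$ lies in a finite-dimensional space of smooth functions that does not depend on the bump. Nonzero elements of such a space cannot have arbitrarily small supports. For large $i$, therefore, $f$ vanishes on an open set. Unique continuation gives $f=0$, a contradiction. $\square$

Let $B(\omega,\eta)$ be the event that there are $u_j\in E_j(\omega,\eta)$ with $u_1\ne0$ and
$$\|\partial_nu_1+\partial_nu_2\|\le\eta\|\partial_nu_1\|.$$
Suppose that $\Omega$ satisfies Lemma 3.4 and that (2.1) fails for every $T$. By Theorem 3.1 and Lemma 3.2(a), for each $\eta>0$ the event $B(\omega,\eta)$ then occurs for arbitrarily large $\omega$. We may take $\omega^2\in\mathbb N$, since the spacing of these frequencies tends to zero.

### Resonant states of low degree

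For large $\omega$ put $i=\lfloor\sqrt{\log\omega}\rfloor$, $\ell=\ell_i$ and $\chi_a=\chi_{i,a}$. Note that $\ell=h^{o(1)}$.

Write $\zeta_{i,a,0}=\sum_{k\geq1}z_{a,k}2^{-k}$ with independent signs $z_{a,k}$. Select the digit $k$ for which
$$\tau:=\varepsilon_i2^{-k}/h\in\big(1/(4\kappa_2),\,1/(2\kappa_2)\big].$$
Let $z^0=(z_{a,k})_{a\in\mathcal A_i}$. Replacing $z^0$ by another sign vector $z$ gives a domain $\Omega_z$ with radial function $R+h\phi_z$, where
$$\phi_z=\tau\sum_a(z_a-z_a^0)\chi_a .$$
As $h\to0$, $\Omega_z\to\Omega$ in $C^\infty$, uniformly in $z$.

Transport measures $f\,d\sigma$ radially from $\partial\Omega_z$ to $\partial\Omega$. The operator $\mathcal F_j$ of $\Omega_z$ then becomes an operator $\mathcal F_j(z)$ on $L^2(\partial\Omega)$ with kernel

$$
(2\pi h)^{-m/2}e^{-i\xi\cdot X(x)/h}\,e^{-i(\xi\cdot x)\phi_z(x)} . \tag{3.1}
$$

At each $x$ this depends on a bounded number of signs. So $\mathcal F_j(z)$ is a polynomial in $z$ of bounded degree.

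Let $\mathcal Z$ be the $L^2$ space of the uniform probability measure on sign vectors. It has the orthonormal basis $z_S=\prod_{a\in S}z_a$, $S\subset\mathcal A_i$.

Let $\mathcal W$ be the Gaussian wave packet transform of width $\sqrt h$ on $\partial\Omega$ or on $\kappa_j\mathbb S$. It is made isometric using a finite atlas and a quadratic partition of unity. Set $\mathrm{Op}(g)=\mathcal W^*g\,\mathcal W$, where $g$ may take values in the operators on $\mathcal Z$. For fixed smooth symbols this agrees with the usual quantization up to $o(1)$.

Call $g$ *$\epsilon$-slow* if it is uniformly bounded, is supported in a fixed compact set, and has Lipschitz constant at most $\epsilon h^{-1/2}$.

Let $\mathcal T$ be a compactly microlocalized Fourier integral operator of order zero with canonical transformation $\iota$. Its matrix elements between normalized wave packets at $\rho$ and $\rho'$ are $O\big((1+h^{-1/2}\operatorname{dist}(\rho',\iota\rho))^{-N}\big)$ for every $N$ [7]. For $\epsilon$-slow symbols the Schur test then gives

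$$
\mathrm{Op}(g)\mathcal T=\mathcal T\,\mathrm{Op}(g\circ\iota)+O(\epsilon)+o(1),\qquad \mathrm{Op}(g)\mathrm{Op}(g')=\mathrm{Op}(gg')+O(\epsilon)+o(1). \tag{3.2}
$$

The constants do not depend on $\dim\mathcal Z$.

Identify $T^*(\kappa_j\mathbb S)$ with the space of oriented lines. Let $q$ be smooth and compactly supported in the set of lines that meet $\Omega$. Split (3.1) according to the sign of $\xi\cdot n$. The operator $\mathrm{Op}(q)$ removes the nearly tangent directions. Elsewhere the mixed Hessian of the phase has determinant $\pm s_j/\kappa_j$.

The last factor in (3.1) varies on the scale $\ell=h^{o(1)}$, so it can be frozen on the canonical relation. The standard calculus [24] gives

$$
\mathrm{Op}(q)\mathcal F_j(z)=\mathcal T^+\mathrm{Op}(U_j^+)+\mathcal T^-\mathrm{Op}(U_j^-)+o(1),\qquad U_j^\pm(\rho)=e^{-i(\xi_j^\pm\cdot x)\phi_z(x)}, \tag{3.3}
$$

uniformly in $z$. Here $\mathcal T^\pm$ is independent of $z$ and quantizes $\iota_j^\pm$. The symbol of $(\mathcal T^\pm)^*\mathcal T^\pm$ is $|q\circ\iota_j^\pm|^2\kappa_j/s_j$. In particular, the left side of (3.3) is uniformly bounded.

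**Lemma 3.5.** *The following holds almost surely. If (2.1) fails for every $T$, there are a sequence $h\to0$ and unit vectors $F\in L^2(\partial\Omega;\mathcal Z)$ such that*

*(i) $F=\sum_{|S|\le C(\log\omega)^2}F_S\,z_S$;*

*(ii) $(1-\mathrm{Op}(b))F\to0$ for every $b\in C_c^\infty$ equal to one near $\overline H$;*

*(iii) $\mathrm{Op}(q)\mathcal F_jF\to0$ for $j=1,2$ and every $q$ as above.*

**Proof:** Condition on all random digits except $z$. The probability that $B(\omega,\eta)$ occurs while its conditional probability is below $\omega^{-3}$ is at most $\omega^{-3}$. This is summable over $\omega^2\in\mathbb N$. Apply the Borel–Cantelli lemma for each $\eta\in\{1/k\}$. We obtain $\omega\to\infty$ and $\eta\to0$ such that $\Omega_z$ lies in $B(\omega,\eta)$ for a fraction at least $\omega^{-3}$ of the sign vectors.

Fix finitely many operators $A(z)$ of the types in (ii) and (iii). Put $Y(z)=c\sum A^*A$, with $c$ chosen so that $0\le Y\le1$. This is a polynomial in $z$ of bounded degree.

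For each of the selected sign vectors, Lemma 3.2 provides a unit vector $f(z)$ with $\langle Yf,f\rangle\le\delta^2$, where $\delta\to0$. It also gives $\|\Pi f\|\to1$, where $\Pi$ is a spectral projection of $\Delta_{\partial\Omega}$ of rank $O(\omega^m)$.

The part of $f$ in the spectral subspace $\{Y>\delta\}$ has squared norm at most $\delta$. Hence
$$\|(1-Y)^p\Pi\|\ge\tfrac12(1-\delta)^p\quad\text{for every }p.$$
Bound this norm by the Hilbert–Schmidt norm and average over $z$. There is then a unit vector $e$, independent of $z$, for which $F_p=(1-Y)^pe$ satisfies
$$\|F_p\|^2_{L^2(\partial\Omega;\mathcal Z)}\ge c\,\omega^{-3-m}(1-\delta)^{2p}.$$

Take $p=\lfloor(\log\omega)^2\rfloor$. Then $\|F_{k+1}\|\ge(1-o(1))\|F_k\|$ for some $k<p$. Since $(1-Y)^2\le1-Y$, the vector $F=F_k/\|F_k\|$ satisfies $\langle YF,F\rangle\to0$. Its degree is $O(p)$. A diagonal argument over exhausting sequences of cutoffs finishes the proof. $\square$

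From now on $F$ is such a sequence, and subsequences are taken freely. Put
$$\Lambda(g)=\langle\mathrm{Op}(g)F,F\rangle .$$
Let $\mu$ be the probability measure $|\mathcal WF_S(\rho)|^2d\rho$ on pairs $(S,\rho)$. If $g$ is diagonal in the basis $z_S$, then $\Lambda(g)=\int g_S(\rho)\,d\mu$. Let $\nu$ be the weak limit of the $\rho$-marginal of $\mu$. By (ii), it is a probability measure on $\overline H$.

**Lemma 3.6.** *If $g$ is $\epsilon$-slow and supported in a fixed compact subset of $\{|\xi'|<\kappa_j\}$, then*

$$
\Lambda\big(s_j^{-1}(U_j^-)^*g\,U_j^-\big)=\Lambda\big(s_j^{-1}(U_j^+)^*(g\circ\beta_j^{-1})U_j^+\big)+O(\epsilon)+o(1). \tag{3.4}
$$

*In particular, $\nu/s_j$ is $\beta_j$-invariant on $\{|\xi'|<\kappa_j\}$.*

**Proof:** Take $q=1$ near the support of $\tilde g=g\circ(\iota_j^-)^{-1}$. By (iii) and (3.3),
$$\mathcal T^+\mathrm{Op}(U_j^+)F=-\mathcal T^-\mathrm{Op}(U_j^-)F+o(1).$$
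Evaluate the quadratic form of $\mathrm{Op}(\tilde g)$ on both sides and use (3.2). For the last statement take $g$ scalar and independent of $h$. $\square$

## 4. Rays in a typical domain

The *jet* of the boundary at a point consists of the point in $\mathbb R^d$, the normal and the second fundamental form.

**Lemma 4.1.** *Let $\Sigma$ be a semialgebraic set of $N$-tuples of jets, of codimension greater than $Nm$. Almost surely, no $N$ distinct points of $\partial\Omega$ have their jets in $\Sigma$.*

**Proof:** Consider tuples whose mutual distances exceed $6\ell_i$. On them, the coefficients of level $i$ in (2.2) vary the $N$ jets submersively. Fix the other coefficients. The pairs consisting of a tuple and level-$i$ coefficients that are mapped into a stratum of $\Sigma$ form a manifold. Its dimension is smaller than the number of these coefficients, so its projection is null. Apply Fubini's theorem and take the union over $i$. $\square$

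### Double normals

A *double normal* is a chord normal to the boundary at both ends. Let $\mathcal N$ be the set of points $(p,0)$, where $p$ is the end of such a chord.

**Lemma 4.2.** *For almost every domain, $\nu(\mathcal N)=0$.*

**Proof:** Consider a double normal of length $D$, running from $p_-$ to $p_+$. Write the boundary near $p_\pm$ as graphs of functions $\varphi_\pm(y)$ over the orthogonal hyperplane. Put
$$A_\pm=I\pm D\varphi_\pm''(0),\qquad G=A_+A_- .$$
Being a double normal imposes $2m$ conditions on two jets, and $\det G\,\det(G-I)=0$ is one more. By Lemma 4.1 we may assume that neither $0$ nor $1$ is an eigenvalue of $G$.

The differential of $\beta_j^{\pm1}$ at $(p_-,0)$ is the map $B_t$, with $t=\pm D/\kappa_j$, given by

$$
y_+=A_-y_-+t\xi_-,\qquad t\xi_+=A_+y_+-y_- . \tag{4.1}
$$

Since $G-I$ is invertible, double normals are isolated and thus finite in number. The following fact is proven in Appendix B.

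> $(\ast)$ If finite positive measures $\sigma_\pm$ on the projective space of $\mathbb R^{2m}$ satisfy $(B_t)_*\sigma_-=\sigma_+$ for all four values of $t$, then $\sigma_\pm=0$.

First consider the scale $\sqrt h$. For a Schwartz function $\psi$, let $\psi_h^\pm=h^{-m/4}\psi(y/\sqrt h)$, placed at $p_\pm$. Along a subsequence,
$$\|\langle F,\psi_h^\pm\rangle\|_{\mathcal Z}^2\to\langle\Gamma_\pm\psi,\psi\rangle,$$
where the operators $\Gamma_\pm\ge0$ are of trace class.

Up to $o(1)$, a Fourier integral operator acts on such a packet by its amplitude times the metaplectic operator of its differential [6]. In (3.3) both amplitudes have modulus one at normal incidence, and $U_j^\pm$ acts unitarily on $\mathcal Z$. Pair Lemma 3.5(iii) with a packet centered on the double normal, oriented either way. This shows that the metaplectic operator of each $B_t$ conjugates $\Gamma_-$ to $\Gamma_+$.

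The Weyl symbols $W_\pm\in L^2(\mathbb R^{2m})$ of $\Gamma_\pm$ therefore satisfy $W_+\circ B_t=W_-$. Applying $(\ast)$ to the projections of the measures $|W_\pm|^2d\rho$ gives $\Gamma_\pm=0$. Hence, for each fixed $K$, the ball of radius $K\sqrt h$ about $(p_\pm,0)$ has $\mu$-measure $o(1)$.

Now use coordinates centered at $(p_\pm,0)$. Restrict $\mu$ smoothly to $|\rho|\lesssim\delta$ and project it to projective space. Let $h\to0$ and then $\delta\to0$. The limits $\sigma_\pm$ have masses $\nu(\{(p_\pm,0)\})$.

Apply (3.4) to a smooth scalar function of the direction of $\rho$, cut off to $K\sqrt h\lesssim|\rho|\lesssim\delta$. This symbol is $O(1/K)$-slow. The inner cutoff costs $o(1)$ by the preceding step. The outer cutoff costs at most a constant times the $\nu$-measure of a shrinking annulus. Replacing $\beta_j^{\pm1}$ by its differential costs $O(\delta)$.

Let $h\to0$, $K\to\infty$ and $\delta\to0$, in this order. We find $(B_t)_*\sigma_-=\sigma_+$, and $(\ast)$ completes the proof. $\square$

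### Absence of returns

**Lemma 4.3.** *For almost every domain and $\nu$-almost every $\rho$, all paths starting at $\rho$ stay in $H$, and none is a return.*

**Proof:** Lemma 4.1 is applied to countably many finite patterns of positions. By (2.3), a position at which two chords of the pattern are linked imposes $m$ conditions, because its normal is determined by the points.

*Step 1: $\nu(\partial H)=0$.* The measure $\nu/s_2$ is finite and $\beta_2$-invariant. Suppose $\nu(\partial H)>0$. Poincaré recurrence gives a slow orbit that meets $\partial H$ infinitely often. Moreover, the orbit can be chosen so that either its positions are all distinct, or it has returns arbitrarily far in both directions. At a point of $\partial H$ the angle between the two chords has a prescribed nonzero value.

In the first case, take a segment with $N$ positions and $2m+1$ interior points in $\partial H$. The normals give $m(N-2)$ conditions. The angles give $2m+1$ further independent conditions, since each involves a new point. This contradicts Lemma 4.1.

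In the second case, take a segment whose end positions also occur in its interior, and which has an interior point in $\partial H$. If it has $N$ distinct positions, all $N$ normals are determined. The angle is one more condition, and we again have a contradiction.

Thus $\nu(H)=1$. By Lemma 3.6, all letters preserve null sets, so almost every orbit stays in $H$.

*Step 2: recurrence for $\beta_1$.* By (2.4), $\sum_ks_1(\beta_1^k\rho)=\infty$ for every $\rho\in H$. Also, $s_1$ is integrable for the invariant measure $\nu/s_1$. Hopf's criterion shows that $\beta_1$ is conservative.

*Step 3: returns with $\xi'\ne0$.* Suppose that a word $w$ gives a return on a set of positive measure in $\{\xi'\ne0\}$. Let $j$ be the wave that does not appear in the first letter of $w$. By recurrence, a $\beta_j$-orbit visits this set at three successive times, at points $\rho^1,\rho^2,\rho^3$.

Consider the orbit segment from $\rho^1$ to $\rho^3$ together with the three attached returns. Every position in this pattern occurs at a vertex with two different letters. Hence every normal is determined. At $\rho^2$ there are three chords with distinct directions, and two of them determine the third. This is a further nontrivial condition on the points, contradicting Lemma 4.1.

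*Step 4: $\xi'=0$.* If $\rho=(x,0)\notin\mathcal N$, then $\beta_1\rho$ has $\xi'\neq0$, and the word $\beta_1^{-2}$ is a return from it. Step 3 and Lemma 4.2 give $\nu\{\xi'=0\}=0$. $\square$

### Approximate returns

Lemma 4.3 excludes returns of fixed length. A version for lengths that grow with $\omega$ is also needed. Put $r_q=\exp(-2^{q^2})$ for $q\in\mathbb N$. Reduced words form a four-regular tree rooted at the empty word, and a point $\rho$ assigns the point $w\rho$ to the vertex $w$.

**Lemma 4.4.** *Almost surely, the following holds for each $\delta>0$ and all large $q$. There do not exist a point $\rho$ and three paths $\pi_1,\pi_2,\pi_3$ of the tree, passing through the root and of length at most $(q+1)^4$, such that*

*(a) $s_1\ge\delta$ at all their vertices;*

*(b) the end positions of each path are within $2r_{q+1}$ of each other;*

*(c) each $\pi_k$ contains two consecutive vertices which are neither ends nor the root, lie on no earlier path, and have positions at distance at least $r_q$ from those of all other vertices of $\pi_1\cup\pi_2\cup\pi_3$.*

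**Proof:** See Appendix C.

The next lemma removes all approximate returns at a small cost. It uses an auxiliary probability $\mathbb P$, unrelated to the random domain.

**Lemma 4.5.** *For almost every domain and each $\gamma>0$, there are a compact set $K$ with $\nu(\operatorname{int}K)>1-\gamma$, an integer $N_h\asymp(\log\log\omega)^{4/3}$, and a random set $\mathcal G$ contained in a fixed compact subset of $H$, such that for small $h$:*

*(a) $\mathbb P(\rho\notin\mathcal G)\le\gamma$ for every $\rho\in K$;*

*(b) the end positions of any path in $\mathcal G$ of length between $1$ and $N_h$ are more than $10\ell$ apart;*

*(c) $\mathbb P\big(1_{\mathcal G}(\rho)\ne1_{\mathcal G}(\rho')\big)\le h^{-o(1)}\operatorname{dist}(\rho,\rho')$.*

**Proof:** Fix a large integer $N$. Consider the points from which all paths of length at most $N^4$ stay in $H$ and are not returns. They form an open set, which has full measure by Lemma 4.3. Choose $K$ inside it, and $r>0$ so small that the closed $2r$-neighborhood of $K$ is still inside it.

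Next choose $q_0\ge N$ large, and put $n_q=(q-q_0+N)^4$ for $q\geq q_0$. Then $n_q\le q^4$ and $n_{q+1}\le1.2\,n_q$. Let $t$ be uniform on $[1,2]$. We construct decreasing sets $\mathcal G_q$ with the property

> $(P_q)$ The end positions of any path in $\mathcal G_q$ of length between $1$ and $n_q$ are more than $tr_q$ apart.

Let $\mathcal G_{q_0}$ be the closed $tr$-neighborhood of $K$. By compactness it satisfies $(P_{q_0})$ when $q_0$ is large.

Given $\mathcal G_q$, cover $\mathbb S$ by balls of radius $tr_q/8$ centered at a maximal $r_q/8$-separated set. Mark each ball independently with probability $n_q^{-1/2}$, and delete all points lying over marked balls. In what remains, consider the paths of positive length at most $n_{q+1}$ whose end positions are within $tr_{q+1}$. Delete the middle vertex of each of them. The result is $\mathcal G_{q+1}$, and $(P_{q+1})$ holds.

Fix $\rho\in\mathcal G_q$ and condition on $t$ and the earlier levels. The first deletion removes $\rho$ with probability $O(n_q^{-1/2})$.

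Call a path in $\mathcal G_q$ a *candidate* if it has middle vertex $\rho$, positive length at most $n_{q+1}$, and end positions within $tr_{q+1}$. By $(P_q)$ its length exceeds $n_q$. Regard the candidates as paths through the root of the tree.

A vertex of a candidate at depth at most $n_q/4$ is within tree distance $n_q$ of every vertex of every candidate. By $(P_q)$, its position is more than $r_q$ away from all the others.

Put $n'=\lfloor n_q/4\rfloor-1$. By Lemma 4.4, one cannot successively choose three candidates each having a vertex of depth $n'$ outside the earlier ones. So the candidates contain at most four different segments from the root to depth $n'$.

The positions on such a segment lie in different balls. The segment therefore survives the first deletion with probability at most $(1-n_q^{-1/2})^{n'}$. The second deletion can remove $\rho$ only if one of these segments survives. Altogether,
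$$\mathbb P(\rho\in\mathcal G_q\setminus\mathcal G_{q+1})\le Cn_q^{-1/2}.$$
The sum over $q$ is $O(1/N)$, which gives (a).

Stop at $q_1=\lfloor(\log\log\omega)^{1/3}\rfloor$, and set $\mathcal G=\mathcal G_{q_1}$ and $N_h=n_{q_1}$. Since $r_{q_1}\gg\ell$, property (b) holds.

Finally, membership in $\mathcal G$ involves only words of length $O(q_1^5)$. Given the marks, it is decided by $h^{-o(1)}$ comparisons of $t$ with functions of $\rho$ whose Lipschitz constants are $h^{-o(1)}$. Since $t$ is uniform, (c) follows. $\square$

## 5. Exact observability and exact controllability

Fix a Lipschitz function $\theta$ with values in $[0,1]$, equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty]$. Put
$$\theta_S(x)=\theta(\operatorname{dist}(x,S)/\ell).$$
This records whether the monomial $z_S$ involves a sign located near $x$. The first step is to show that a resonant state depends on many of the signs along its own slow ray.

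**Lemma 5.1.** *There is $c_*>0$ such that, for every $L\geq1$,*
$$\liminf_{h\to0}\ \mu\Big\{\sum_{0<|k|\le L}\theta_S(x(\beta_2^k\rho))\ge c_*L\Big\}\ge c_* .$$

**Proof:** Let $\Pi_k(\rho)$ be the diagonal operator on $\mathcal Z$ with entries $1-\theta_S(x(\beta_2^k\rho))$. It is $o(1)$-slow after multiplication by a fixed cutoff. Choose the cutoff equal to one near $\overline H$ and near its images under $\beta_2^{\pm1}$. Put $e_k=\Lambda(s_2^{-1}\Pi_k)$.

The operators $U_2^\pm(\rho)$ involve only the signs within $2\ell$ of $x(\rho)$. So they commute with $\Pi_k(\rho)$ unless $|x(\beta_2^k\rho)-x(\rho)|\le6\ell$. For fixed $k\ne0$ this exceptional set has $\mu$-measure $o(1)$, by Lemma 4.3.

Apply (3.4) with $g=\Pi_k$, noting that $\Pi_k\circ\beta_2^{-1}=\Pi_{k-1}$. For each $k\ge1$ we obtain
$$e_k=\Lambda\big(s_2^{-1}(U_2^+)^*\Pi_0U_2^+\big)+o(1),\qquad e_{-k}=\Lambda\big(s_2^{-1}(U_2^-)^*\Pi_0U_2^-\big)+o(1).$$

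Let $P$ be the orthogonal projection that averages over the signs within $2\ell$ of $x$. Then $\Pi_0\le P$. Near $\overline H$,
$$\|PU_2^+(U_2^-)^*P\|=\prod_a\big|\cos\big(2s_2(n\cdot x)\tau\chi_a(x)\big)\big|\le1-c .$$
Indeed, all the arguments lie in $[0,1]$, and one of them is bounded below because some $\chi_a(x)$ equals one.

The sum of the two projections $(U_2^\pm)^*PU_2^\pm$ therefore has norm at most $2-c$. Hence
$$e_k+e_{-k}\le(2-c)\Lambda(s_2^{-1})+o(1).$$
Since $s_2\asymp1$ near $\overline H$, the sum in the statement has $\mu$-mean at least $c'L-o(1)$. It is also at most $2L$, and the lemma follows. $\square$

**Theorem 5.2.** *Let $d\ge2$, $c_1>c_2>0$ and $b_1b_2\ne0$. For almost every domain (2.2) there is $T>0$ such that (2.1) holds and the system (1.1) is exactly controllable in time $T$. In particular, the domains with this property are $C^\infty$-dense among strictly convex domains.*

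**Proof:** Fix a domain outside the null sets of Sections 3 and 4. Suppose that (2.1) fails for every $T$, and let $F,\mu,\nu$ be as above. Take $\mathcal G$ from Lemma 4.5, with $\gamma$ to be chosen later.

Put $\lambda=1-N_h^{-1/8}$. Then $\lambda\to1$. Also, $\lambda^{N_h/2}|S|\to0$ for the sets $S$ that occur in $F$.

*Step 1: an antisymmetric test function.* For a letter $\alpha$ define
$$M_S(\rho,\alpha)=\sum\lambda^k\,\theta_S(x(\rho_k)).$$
The sum runs over paths $\rho,\rho_1=\alpha\rho,\dots,\rho_k$ with $1\le k\le N_h/2$ and $\rho_1,\dots,\rho_k\in\mathcal G$.

By Lemma 4.5(b), each $a\in\mathcal A_i$ is within $4\ell$ of at most one of the endpoints in this sum. So adding or removing one element of $S$ changes $M_S(\rho,\alpha)$ by at most one.

For a constant $V\geq1$ put
$$g_S(\rho,\alpha)=\frac{M_S(\rho,\alpha)-M_S(\alpha\rho,\alpha^{-1})}{M_S(\rho,\alpha)+M_S(\alpha\rho,\alpha^{-1})+V}.$$
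Then $|g_S|\le1$ and $g_S(\alpha\rho,\alpha^{-1})=-g_S(\rho,\alpha)$.

Write $M_j=M_S(\rho,\beta_j)+M_S(\rho,\beta_j^{-1})$ and $M=M_1+M_2$. For $\rho\in\mathcal G$, decomposing paths at their first step gives
$$M_S(\alpha\rho,\alpha^{-1})=\lambda\big(M-M_S(\rho,\alpha)\big)+O(1).$$
The error consists of the term at $\rho$ itself and the truncation term $O(\lambda^{N_h/2}|S|)$. Consequently, for $\rho\in\mathcal G$,

$$
g_S(\rho,\beta_j)+g_S(\rho,\beta_j^{-1})=-\frac{2M_{3-j}}{M+V}+O(1/V)+o(1). \tag{5.1}
$$

*Step 2: $M$ is rarely large.* Let $\bar g$ be the $\mathbb P$-expectation of $g$, regarded as a diagonal operator on $\mathcal Z$. It involves at most $4^{N_h}=h^{-o(1)}$ path points, each of which depends on $\rho$ with Lipschitz constant $C^{N_h}=h^{-o(1)}$. By Lemma 4.5(c), its Lipschitz constant is $h^{-o(1)}$ on compact subsets of $H$.

The operators $U_j^\pm(\rho)$ involve a bounded number of signs. Changing one element of $S$ changes $\bar g_S$ by $O(1/V)$. Therefore
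$$\|(U_j^\pm)^*\bar g\,U_j^\pm-\bar g\|\le C/V .$$

Let $\chi$ be a smooth function of $s_1/\delta$, with $0\le\chi\le1$, supported in $\{s_1\ge\delta\}$ and equal to one on $\{s_1\ge2\delta\}$. Apply (3.4) to $\chi\,\bar g(\cdot,\beta_j)$ and use antisymmetry. This gives

$$
\Big|\int\frac{\chi}{s_j}\big(\bar g_S(\rho,\beta_j)+\bar g_S(\rho,\beta_j^{-1})\big)d\mu\Big|\le\int\frac{|\chi\circ\beta_j^{-1}-\chi|}{s_j}\,d\nu+\frac{C_\delta}V+o(1). \tag{5.2}
$$

The integral on the right tends to zero with $\delta$. For $j=1$ it is at most $C\nu\{s_1\le3\delta\}$, by (2.4). For $j=2$ use Lemma 4.3 and dominated convergence.

The event $\rho\notin\mathcal G$ has $(\mu\otimes\mathbb P)$-measure at most $2\gamma+o(1)$. Insert (5.1) into (5.2), use $s_j\le\kappa_2$, and add the results for $j=1,2$. We obtain

$$
\limsup_{h\to0}\ (\mu\otimes\mathbb P)\{M\ge V\}\le\epsilon(\delta)+C_\delta(\gamma+1/V), \tag{5.3}
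$$

where $\epsilon(\delta)\to0$ as $\delta\to0$. Neither $\epsilon(\delta)$ nor $C_\delta$ depends on $\gamma$ or $V$.

*Step 3: $M$ is often large.* Choose $\delta$, and then $V$, so that $\epsilon(\delta)+C_\delta/V<c_*/2$. Fix $L>2V/c_*$.

The measure $\nu/s_2$ is invariant, and $s_2\asymp1$ on $\overline H$. Hence the points $\beta_2^k\rho$, $|k|\le L$, all lie in $\mathcal G$ outside a set of $(\mu\otimes\mathbb P)$-measure $CL\gamma+o(1)$. When they do, $M$ is at least $\lambda^L$ times the sum in Lemma 5.1. Thus
$$\liminf_{h\to0}\ (\mu\otimes\mathbb P)\{M\ge V\}\ge c_*-CL\gamma .$$
For small $\gamma$ this contradicts (5.3). $\square$

**Corollary 5.3.** *On the domains of Theorem 5.2, consider*
$$\partial_t^ky_1=c_1^2\Delta y_1,\qquad\partial_t^ky_2=c_2^2\Delta y_2+y_1,\qquad y_1|_{\partial\Omega}=v,\quad y_2|_{\partial\Omega}=0 .$$
*For $k=2$ this system is exactly controllable in $(L^2\times H^{-1})\times((H^2\cap H_0^1)\times H_0^1)$ in some finite time. For $k=1$ it is null controllable in $(H^{-1})^2$ in every positive time.*

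**Proof:** Let $A$ be the Dirichlet operator $-\Delta$, and put $\tilde y=y_1+(c_1^2-c_2^2)Ay_2$. Then $\partial_t^k\tilde y=c_2^2\Delta\tilde y$, with boundary value $c_1^2v/c_2^2$. For $k=2$ the claim is Theorem 5.2 for the pair $(y_1,\tilde y)$.

For $k=1$, first let the system evolve freely for a short time, so that $\tilde y\in H^{-1}$. Exact observability of a self-adjoint second order system implies final state observability of the associated first order system in every time [23, §9.2]. By duality, $(y_1,\tilde y)$ can be driven to zero. $\square$

## 6. Conclusions

The near resonances found in [18] remain the only high frequency obstruction to controlling two waves with one input. Whether they occur depends on how many phases must be matched. On an interval or a ball there are two, and they can always be matched. On almost every strictly convex domain there are too many, whatever the ratio of the speeds.

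| Domain | Speeds | Exactly controllable |
|---|---|---|
| Interval | any | no |
| Ball, $d\ge2$ | any | no |
| Almost every strictly convex domain, $d\ge2$ | any fixed $c_1\ne c_2$ | yes |

*Table 2. Results for (1.1). The first row follows from Theorem 3.1 and Dirichlet's approximation theorem.*

The proof gives no explicit control time, and it does not show that the controllable domains form an open set. The exceptional null set may depend on $c_1/c_2$. Nonconvex domains, control on part of the boundary, Neumann controls and three or more speeds are not treated.

## Appendix A. Proof of Lemma 3.2

Write $\kappa=\kappa_j$ and $w=(h^2\Delta+\kappa^2)u$. Then $\|w\|\le Ch\eta\|u\|$, and all semiclassical Sobolev norms of $u$ are $O(\|u\|)$. For a smooth real vector field $Y$, Rellich's identity reads
$$\int_{\partial\Omega}(Y\cdot n)|f|^2=h^2\int_\Omega\Big(2\operatorname{Re}\big(\Delta u\,Y\cdot\nabla\bar u\big)+2\operatorname{Re}\sum_{k,l}\partial_kY_l\,\partial_ku\,\partial_l\bar u-\operatorname{div}Y\,|\nabla u|^2\Big).$$
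With $Y=x$ the right side is $(2\kappa^2+O(\eta))\|u\|^2$. Since $x\cdot n\asymp1$ on the boundary, (a) follows.

For (b), let $u'=\chi\, b(x,hD)u$, where $b$ acts tangentially and $\chi$ cuts off to a thin collar. Then $u'$ vanishes on the boundary, and $\|(h^2\Delta+\kappa^2)u'\|\le Ch\|u\|$. The tangential frequency exceeds $\kappa$ by a fixed amount on the support of $b$. Gårding's inequality therefore gives
$$\|h\nabla u'\|^2-\kappa^2\|u'\|^2\ge c\|u'\|^2-Ch\|u\|\|u'\|.$$
Thus $\|u'\|\le Ch\|u\|$. By elliptic regularity the same bound holds in the semiclassical $H^2$ norm. The trace inequality loses a factor $h^{-1/2}$, which proves (b).

For (c), Green's formula gives, for $|\xi|=\kappa$,
$$\mathcal F_jf(\xi)=(2\pi h)^{-m/2}h^{-1}\int_\Omega e^{-i\xi\cdot x/h}w\,dx .$$
Cover the sphere by caps that are graphs over coordinate hyperplanes. On each cap, apply Plancherel's theorem in those $m$ variables and Minkowski's inequality in the remaining one. The result is $\|\mathcal F_jf\|\le Ch^{-1}\|w\|\le C\eta\|f\|$. $\square$

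## Appendix B. Proof of $(\ast)$

Let $t_j=D/\kappa_j$. The measure $\sigma_-$ is invariant under $B_s^{-1}B_t$ for all $s,t\in\{\pm t_1,\pm t_2\}$. By (4.1), in the variables $(y,A_+\xi)$,
$$B_s^{-1}B_t=\begin{pmatrix}G-\frac st(G-I)&(t-s)I\\ (\frac1t-\frac1s)G(G-I)&G-\frac ts(G-I)\end{pmatrix}.$$

Complexify, and choose a complete $G$-invariant flag $(W_k)$. If $\sigma_-\neq0$, it charges one of the invariant sets $(W_k\times W_k)\setminus(W_{k-1}\times W_{k-1})$. Passing to the quotient gives a nonzero finite measure on $\mathbb{CP}^1$. This measure is invariant under the matrices above, with $G$ replaced by an eigenvalue $g\notin\{0,1\}$.

These matrices have determinant one and trace $2g+(1-g)(s/t+t/s)$. For $s\ne t$, their fixed slopes $u$ solve
$$st\,u^2+(g-1)(s+t)u+g(g-1)=0 .$$
When the trace is not in $[-2,2]$, the map is loxodromic. By Poincaré recurrence, a finite invariant measure is then supported on its fixed points.

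If $g\notin[0,1]$, take $s=-t$. The trace is $4g-2\notin[-2,2]$, and the fixed points satisfy $t^2u^2=g(g-1)$. They are disjoint for $t=t_1$ and $t=t_2$.

If $0<g<1$, take $(s,t)=(t_2,t_1)$ and $(s,t)=(-t_2,-t_1)$. Both traces exceed $2$. A common fixed point would have $u=0$, which forces $g(g-1)=0$.

In both cases the measure must vanish. Hence $\sigma_-=0$, and so $\sigma_+=0$. $\square$

## Appendix C. Proof of Lemma 4.4

Fix $\delta$. Put $N=(q+1)^4$ and $r=r_{q+1}$. Choose a level $i$ with $r_q/16\le\ell_i\le r_q/8$, and condition on the coefficients of all other levels. Let $Q$ denote quantities bounded by $(C^N/\varepsilon_i)^C$, with $C$ depending on $\delta$ but not on $q$. Then
$$\log Q=O(q^22^{q^2})=o(\log(1/r)).$$
The number of coefficients of level $i$ is at most $Q$. So is the number of triples of paths.

Regard $\rho$ as a point of $T^*\mathbb S$. Replace it by a point of a fixed net of mesh $rC^{-N}$, which has at most $Qr^{-2m}$ relevant points. Conditions (a)–(c) persist with $\delta/2$, $3r$ and $r_q/2$.

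Fix the net point and the three paths. Fix also a chart, from a finite atlas, for each pair of ends. Let $\Phi\in\mathbb R^{3m}$ consist of the three differences of end positions, as a function of the level-$i$ coefficients. Near any parameter where (a) holds, $\Phi$ has $C^2$ norm at most $Q$ on a ball of radius $1/Q$.

We claim that $d\Phi$ has a right inverse of norm at most $Q$ wherever (a)–(c) hold. Let $v,v'$ be the two vertices of $\pi_k$ in (c), with $v'$ farther from the root. Let $x_v$ be the position of $v$, and choose $a\in\mathcal A_i$ within $\ell_i/2$ of $x_v$. The variation
$$\chi_{i,a}(x)\,\mathbf p\cdot(x-x_v)$$
of $R$ is produced by changing coefficients by $O(|\mathbf p|/\varepsilon_i)$. It tilts the normal at $x_v$ in any desired direction without moving that point. By (c), it leaves the boundary unchanged near all other vertices.

By (2.3), this tilt turns the outgoing chord in any desired direction. The factor $s_j\pm s_{j'}$ is bounded away from zero, so the turn has a bounded inverse. The tilt at $v$ thus moves the position of $v'$ arbitrarily. A second tilt at $v'$ adjusts the direction of the next chord arbitrarily.

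Together the two tilts produce every variation of the next phase point. The remaining letters have derivatives and inverse derivatives bounded by $C^N$. So one end of $\pi_k$ can be moved in every direction.

Only descendants of $v$ move. Hence the other end of $\pi_k$ and the ends of the earlier paths stay fixed. The resulting part of $d\Phi$ is block triangular with surjective diagonal blocks, and the claim follows.

By the Cauchy–Binet formula, one of at most $Q$ minors of $d\Phi$ of order $3m$ is at least $1/Q$ in absolute value. Fix the coefficients not involved in that minor. By the inverse function theorem, the set where this bound holds is covered by at most $Q$ balls. On each of them $\Phi$ is injective, with Jacobian at least $1/Q$. The probability that (a)–(c) hold is therefore at most $Qr^{3m}$.

Summing over the net, the paths and the charts gives $Qr^m$, which is summable in $q$. The Borel–Cantelli lemma, applied for each $\delta\in\{1/k\}$, completes the proof. $\square$
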